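\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Manifolds with only curved Cartan geometries]{Compact complex manifolds with only curved Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected compact complex manifolds which carry holomorphic Cartan geometries and are not homogeneous. This disproves a conjecture of Dumitrescu and McKay. We also construct smooth projective varieties which carry holomorphic Cartan geometries, but no flat one with any model.
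\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The curvature of a holomorphic Cartan geometry leaves no footprints in its characteristic classes. McKay \cite{McKay1} proved that the relations among the characteristic forms of a homogeneous space hold in the cohomology of every compact K\"ahler manifold with a Cartan geometry modelled on that space, flat or curved. In \cite{McKay2} he removed the K\"ahler hypothesis, using Dolbeault cohomology. So one suspects that curved geometries live on the same manifolds as flat ones. This suspicion has taken two precise forms.

First, Dumitrescu and McKay \cite[\S6]{DM} conjectured that a simply connected compact complex manifold with a holomorphic Cartan geometry is biholomorphic to the model, and so is homogeneous. Biswas and McKay \cite{BM1} proved this for rationally connected projective manifolds. For models of algebraic type, Biswas, Dumitrescu and McKay \cite{BDM} proved that there is no counterexample of algebraic dimension zero, and Biswas and Dumitrescu \cite{BDFujiki} proved that a counterexample in Fujiki's class would be projective. The conjecture is false.

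\begin{theorem}\label{thm:one}
In every dimension $n\ge 14$ there are simply connected compact complex manifolds $M$, of infinitely many homotopy types, such that
\begin{enumerate}
\item $M$ carries a holomorphic Cartan geometry with an effective algebraic model,
\item $M$ is not homogeneous, and carries no flat holomorphic Cartan geometry with any model,
\item $M$ has algebraic dimension two and contains no rational curves.
\end{enumerate}
\end{theorem}

Second, every compact complex manifold known to carry a holomorphic Cartan geometry was known to carry a flat one, perhaps with another model. This is pointed out in \cite[\S1]{BDM}, and for projective varieties in \cite[\S3]{BM2}. McKay confirmed the pattern for uniruled surfaces \cite{McKaySurfaces} and for parabolic geometries on varieties of general type \cite{McKayParabolic}. Theorem~\ref{thm:one} breaks it, and it fails among projective varieties too.

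\begin{theorem}\label{thm:two}
Take a compact Riemann surface $C$ of genus $g_C\ge2$, a holomorphic vector bundle $V\to C$ of degree zero and rank $r\ge 2$, and a compact complex torus $\TT$ of dimension at least $(r+1)^2$.
\begin{enumerate}
\item The manifold $\PP(V)\times\TT$ carries a holomorphic Cartan geometry with an effective algebraic model.
\item Suppose that $V=L\oplus L^{-1}$ for a line bundle $L$, and that $g_C-1$ does not divide $2\deg L$. Then neither $\PP(V)\times\TT$ nor any of its finite unramified coverings carries a flat holomorphic Cartan geometry, with any model.
\end{enumerate}
\end{theorem}

Taking $g_C=4$, $\deg L=1$ and $\TT$ an abelian variety, we get smooth projective examples in every dimension $n\ge11$. The geometries in both theorems are explicit, and come from a single construction, given in section~\ref{sec:trade}.

\section{Cartan geometries}

\subsection{Definition}
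\begin{definition}
Let $X=G/H$, with $H$ a closed complex subgroup of a complex Lie group $G$. A \emph{holomorphic Cartan geometry} on a complex manifold $M$, with \emph{model} $X$, is a holomorphic principal right $H$-bundle $E\to M$ with a holomorphic $\fr g$-valued 1-form $\omega$ such that
\begin{enumerate}
\item $\omega$ maps each tangent space of $E$ isomorphically to $\fr g$,
\item $r_h^*\omega=\Ad_h^{-1}\omega$ for $h\in H$,
\item $\omega$ restricts on each fiber to the Maurer--Cartan form of $H$.
\end{enumerate}
The model is \emph{algebraic} if $G$ is a connected linear algebraic group and $H$ is an algebraic subgroup. It is \emph{effective} if $G$ acts faithfully on $X$.
\end{definition}

Dividing $G$, $H$ and $E$ by the kernel of the action on $X$ makes a model effective and preserves algebraicity. So we can ignore effectiveness in our constructions. Our nonexistence statements put no condition on $G$ or $H$.

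\subsection{An example}
\begin{example}[Tori]\label{ex:tori}
Take a linear complement $\fr z\subset\fr g$ to $\fr h$, a complex torus $\TT$ with $\dim\TT=\dim X$, and a translation invariant holomorphic coframing $\eta$ of $\TT$ with values in $\fr z$. Then $\omega=g^{-1}dg-\Ad_g^{-1}\eta$ is a Cartan geometry on the bundle $\TT\times H\to\TT$. These translation invariant geometries are well known; see \cite{BDTori}.
\end{example}

\subsection{Curvature}
The \emph{curvature} is $d\omega+\frac12[\omega,\omega]$, and the geometry is \emph{flat} if it vanishes. A flat geometry on a connected manifold $M$ has a developing map: a local biholomorphism from the universal cover $\tilde M$ to $X$, equivariant for a morphism $\pi_1(M)\to G$ \cite{Sharpe}.

\begin{definition}
A complex Lie algebra of holomorphic vector fields on $\tilde M$ is \emph{admissible} if it has finite dimension, spans every tangent space, and is preserved by $\pi_1(M)$.
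\end{definition}

\begin{lemma}\label{lem:admissible}
If $M$ carries a flat holomorphic Cartan geometry, then $\tilde M$ has an admissible Lie algebra.
\end{lemma}
\begin{proof}
Pull back the vector fields of $\fr g$ by the developing map.
\end{proof}

\section{Why curvature should allow new manifolds}

Suppose that a subgroup $Z\subset G$ acts locally freely on an open subset of $X$. The space of orbits need not look at all homogeneous; below it will be a finite quotient of a surface of general type. The natural way to make a compact manifold with a flat geometry out of this is to close up the orbits with a lattice in $Z$. That produces a large fundamental group and, for nonabelian $Z$, a manifold which is not K\"ahler. Example~\ref{ex:tori} suggests another way: replace each orbit by a torus of the same dimension. The two have the same tangent bundle, and the difference between their Lie brackets turns into curvature.

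\section{Trading a group for a torus}\label{sec:trade}

Fix a model $X=G/H$ and a complex Lie subalgebra $\fr z\subset\fr g$. Suppose that we have
\begin{itemize}
\item a holomorphic principal bundle $\hat Y\to Y$, whose structure group $D$, possibly discrete, acts on the left,
\item a morphism $\rho\colon D\to G$ such that $\Ad\rho(D)$ fixes every element of $\fr z$,
\item a $\rho$-equivariant holomorphic map $\sigma\colon\hat Y\to X$,
\item a holomorphic submersion $M\to Y$ with $\dim M=\dim X$,
\item a $D$-invariant holomorphic $\fr z$-valued 1-form $\eta$ on $\hat M=M\times_Y\hat Y$.
\end{itemize}

\begin{proposition}\label{prop:trade}
Assume that
\begin{enumerate}
\item[(a)] $T_{\sigma(y)}X=\sigma'(T_y\hat Y)+\fr z\cdot\sigma(y)$ for every $y\in\hat Y$,
\item[(b)] $\eta$ maps each tangent space of each fiber of $\hat M\to\hat Y$ onto $\fr z$,
\item[(c)] for each $\xi$ in the Lie algebra of $D$, the form $\eta$ takes the value $\rho'(\xi)$ on the vector field which $\xi$ generates on $\hat M$.
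\end{enumerate}
Then $M$ carries a holomorphic Cartan geometry with model $X$.
\end{proposition}
\begin{proof}
Write $\sigma$ also for the composition $\hat M\to\hat Y\to X$. Let
\[
\hat E=\{(p,g)\in\hat M\times G : gH=\sigma(p)\},\qquad
\omega=g^{-1}dg-\Ad_g^{-1}\eta .
\]
Then $\hat E\to\hat M$ is a principal right $H$-bundle, and $\omega$ satisfies conditions (2) and (3) of the definition. Let $\delta\in D$ act by $(p,g)\mapsto(\delta p,\rho(\delta)g)$. This action commutes with $H$. It preserves $\omega$, because $\eta$ is invariant and $\Ad\rho(\delta)$ fixes its values. On the vector field generated by $\xi$, the value of $\omega$ is $\Ad_g^{-1}(\rho'(\xi)-\eta(\xi))$, which is zero by (c). So $\omega$ descends to the principal $H$-bundle $E=D\backslash\hat E$ over $M=D\backslash\hat M$.

Take a tangent vector to $\hat E$ at $(p,g)$, lying over $v\in T_p\hat M$. The element $g$ identifies $\fr g/\fr h$ with $T_{\sigma(p)}X$, and carries the value of $\omega$ modulo $\fr h$ to
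\[
\sigma'(v)-\eta(v)\cdot\sigma(p).
\]
By (b), the vectors $v$ tangent to the fiber of $\hat M\to\hat Y$ give all of $\fr z\cdot\sigma(p)$. By (a), arbitrary vectors $v$ then give all of $T_{\sigma(p)}X$. Hence $\omega$ maps each tangent space of $E$ onto $\fr g$. Since $\dim E=\dim\fr g$, it does so isomorphically.
\end{proof}

\begin{remark}
The curvature is $\Ad_g^{-1}\left(\frac12[\eta,\eta]-d\eta\right)$. Without the term in $\eta$, the form $\omega$ on $\hat E$ is the flat generalized Cartan geometry pulled back by $\sigma$, in the sense of \cite{BDGeneralized}. When $Y$ is a point and $D$ is trivial we recover example~\ref{ex:tori}.
\end{remark}

\begin{remark}\label{rem:stabilize}
We can replace $X$, $G$, $\fr z$, $\sigma$ by $X\times\C^k$, $G\times\C^k$, $\fr z\oplus\C^k$, $(\sigma,0)$, with $\C^k$ acting by translation. This preserves (a), so we can always make room for a larger torus.
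\end{remark}

\section{Simply connected manifolds}

\subsection{Roots of linear forms}
Fix an integer $d\ge5$. For $x\in\C^4$, write $x^{[d]}$ for the column vector with entries $x_1^d,\dots,x_4^d$. Let
\[
\hat X=\left\{(w,x,A)\in\C^3\times\C^4\times\C^{4\times3} : w\ne0,\ Aw=x^{[d]}\right\}.
\]
So a point consists of a nonzero vector, four linear forms, and a $d$-th root of the value of each form on the vector. Since $w\neq0$, the four equations are independent linear conditions on $A$, and $\hat X$ is smooth of dimension $15$. Let $X$ be its quotient by the free $\C^\times$-action
\[
(w,x,A)\mapsto(sw,sx,s^{d-1}A).
\]
It is a smooth variety of dimension $14$, a bundle of affine spaces over $\PP^2$.

Let $Z$ be the 12-dimensional group of pairs $(k,t)$ with $k\in\GL(3,\C)$ and $t=\operatorname{diag}(t_1,t_2,t_3,1)$ invertible. It acts by
\[
(w,x,A)\mapsto(kw,\ tx,\ t^dAk^{-1}).
\]
Let $N$ be the group of all transformations of $\C^3\times\C^4\times\C^{4\times3}$ which preserve the function $Aw-x^{[d]}$ and have the form
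\[
(w,x,A)\mapsto(w,\ x+\alpha w,\ A+B(w,x)).
\]
Here $\alpha\in\C^{4\times3}$, and $B$ is a $4\times3$ matrix of homogeneous polynomials of degree $d-1$. The condition on $\alpha$ and $B$ is
\begin{equation}\label{eq:B}
B(w,x)\,w=(x+\alpha w)^{[d]}-x^{[d]}.
\end{equation}
The group $N$ acts faithfully and unipotently on the span of the entries of $A$ and the polynomials in $w,x$ of degree less than $d$. So it is a unipotent linear algebraic group. It is normalized by $Z$. The connected linear algebraic group $G=Z\ltimes N$ preserves $\hat X$ and commutes with the $\C^\times$-action, so it acts on $X$.

\begin{lemma}
The group $G$ acts transitively on $X$.
\end{lemma}
\begin{proof}
We work on $\hat X$. The group $Z$ moves $w$ to any nonzero vector. For any $\alpha$, the right hand side of \eqref{eq:B} is homogeneous of degree $d$ and vanishes at $w=0$, so \eqref{eq:B} has a solution $B$. Hence $N$ fixes $w$ and moves $x$ to any value. With $w$ and $x$ fixed, two choices of $A$ differ by a matrix whose rows annihilate $w$. Each such row is $w^{\mathsf T}\beta_i$ for some skew symmetric matrix $\beta_i$. Pick a linear function $\nu$ equal to $1$ at our vector $w$. Take $\alpha=0$, and let $B$ be the polynomial matrix with rows $\nu(w)^{d-2}w^{\mathsf T}\beta_i$. This element of $N$ takes one choice of $A$ to the other.
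\end{proof}

\subsection{The Fermat surface}
Let $Y\subset\PP^3$ be the surface $x_1^d+\dots+x_4^d=0$. It is smooth and simply connected, with ample canonical bundle. Its cone $\hat Y\subset\C^4\setminus0$ is a principal bundle over $Y$ with group $D=\C^\times$. Let
\[
A_0=\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\\-1&-1&-1\end{pmatrix},
\qquad
\hat\sigma(x)=\left((x_1^d,x_2^d,x_3^d),\ x,\ A_0\right).
\]
Then $\hat\sigma$ maps $\hat Y$ into $\hat X$. Let $\sigma\colon\hat Y\to X$ be the induced map, and let $\rho(s)=(s^{d-1}I,I)$, a central element of $Z$.

\begin{lemma}\label{lem:fermat}
The map $\sigma$ is $\rho$-equivariant and satisfies condition (a), with $\fr z$ the Lie algebra of $Z$.
\end{lemma}
\begin{proof}
If $\hat\sigma(x)=(w,x,A_0)$, then in $X$ we have
\[
\sigma(sx)=[s^dw,sx,A_0]=[s^{d-1}w,x,s^{1-d}A_0]=\rho(s)\sigma(x).
\]
The tangent vectors to $\hat X$ at $\hat\sigma(x)$ with $\dot A=0$ are given by $\dot w_i=d\,x_i^{d-1}\dot x_i$ for $i\le3$ and $\sum_{i\le4}x_i^{d-1}\dot x_i=0$. These are exactly the vectors in $\hat\sigma'(T_x\hat Y)$. An element $(\dot k,\dot t)\in\fr z$ moves $A_0$ with velocity $\dot A=d\,\dot tA_0-A_0\dot k$. If this is zero, the first three rows give $\dot k=d\operatorname{diag}(\dot t_1,\dot t_2,\dot t_3)$, and then the last row gives $\dot k=0$ and $\dot t=0$. So $\fr z\to\C^{4\times3}$ is injective, and hence bijective. Therefore $\fr z$ and $\hat\sigma'(T_x\hat Y)$ span the tangent space of $\hat X$. Project to $X$.
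\end{proof}

\subsection{Holomorphic 2-forms with discrete periods}
We use the classical description of the cohomology of $Y$; see Shioda \cite{Shioda}. The group $\mu_d^4$ acts on $Y$, multiplying coordinates by $d$-th roots of unity. The primitive part of $H^2(Y,\C)$ is a direct sum of lines $V(a)$, one for each integer vector $a=(a_1,\dots,a_4)$ with $0<a_i<d$ and $\sum a_i\equiv0\pmod d$. The group acts on $V(a)$ by the character $\zeta\mapsto\prod\zeta_i^{a_i}$. The line $V(a)$ has type $(2,0)$, $(1,1)$ or $(0,2)$ according as $\sum a_i$ is $d$, $2d$ or $3d$.

Let $\phi=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\log|x|^2$ be the Fubini--Study form on $Y$. It has integer periods.

\begin{lemma}\label{lem:periods}
Suppose that $d=2j(m+1)$ for positive integers $j,m$. Then there are a holomorphic $\C^m$-valued 2-form $\Omega$ on $Y$ and a nonzero vector $\varepsilon\in\C^m$ such that the periods of
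\[
\Theta=\Omega+\varepsilon\phi
\]
on $H_2(Y,\mathbb Z)$ form a lattice $\Lambda\subset\C^m$ of rank $2m$.
\end{lemma}
\begin{proof}
Consider the $2m$ vectors
\[
a\equiv\left(c,\ c,\ \tfrac d2-c,\ \tfrac d2-c\right)\pmod d,
\]
where $c$ is a multiple of $j$ with $0<c<d$ and $c\ne d/2$. Units modulo $d$ are odd, so multiplication by a unit permutes these vectors. Hence their characters form a Galois invariant set, and the sum of their lines $V(a)$ is $W\otimes\C$ for a subspace $W\subset H^2(Y,\mathbb Q)$. If $c<d/2$ then $\sum a_i=d$, and if $c>d/2$ then $\sum a_i=3d$. So $W\otimes\C$ is the sum of a $(2,0)$-part of dimension $m$ and its conjugate.

Let the components of $\Omega$ be a basis of this $(2,0)$-part. Their real and imaginary parts form a basis of $W\otimes\mathbb R$. Since $W$ is rational, the periods of $\Omega$ form a lattice $\Lambda_0$ of rank $2m$. The rational class $[\phi]$ does not lie in $W$, so the cycles on which $\phi$ has period zero already give a sublattice $\Lambda_1\subset\Lambda_0$ of finite index. Pick any nonzero $\varepsilon\in\Lambda_0$. Then $\Lambda_1\subset\Lambda\subset\Lambda_0$.
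\end{proof}

\subsection{Torus bundles}
Principal torus bundles whose curvature has a $(2,0)$-part are studied by H\"ofer \cite{Hofer}; a simply connected one, over a K3 surface, appears in Ni \cite{Ni}. For us it is essential that $\Theta$ has a $(1,1)$-part too. We prove theorem~\ref{thm:one}.

\begin{proof}
Let $m=n-2\ge12$ and $d=2j(m+1)$, for any $j\ge1$. Take $\Theta$ and $\Lambda$ from lemma~\ref{lem:periods}, and let $\TT=\C^m/\Lambda$. A closed real 2-form with integer periods is the curvature of a connection on a principal $\mathbb R/\mathbb Z$-bundle. Apply this to the components of $\Theta$ in a basis of $\Lambda$. We get a principal $\TT$-bundle $M\to Y$ with a $\C^m$-valued connection form $\eta_0$ satisfying $d\eta_0=\Theta$.

Declare the components of $\eta_0$, and the pullbacks of the $(1,0)$-forms of $Y$, to have type $(1,0)$. This almost complex structure is integrable, because $\Theta$ has no $(0,2)$-part. So $M$ is a compact complex manifold of dimension $n$, and $M\to Y$ is a holomorphic submersion with fibers $\TT$.

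\emph{Topology.} The homotopy sequence of the bundle is
\[
0\to\pi_2(M)\to\pi_2(Y)\to\Lambda\to\pi_1(M)\to0 .
\]
Here $\pi_2(Y)=H_2(Y,\mathbb Z)$, and the map to $\Lambda$ is, up to sign, integration of $\Theta$. It is onto by the definition of $\Lambda$. So $M$ is simply connected. Moreover $H_2(M,\mathbb Z)=\pi_2(M)$ injects into $H_2(Y,\mathbb Z)$, and
\[
b_2(M)=b_2(Y)-2m=d^3-4d^2+6d-2-2m .
\]
As $j$ varies we get infinitely many homotopy types.

\emph{The Cartan geometry.} On $\hat M=M\times_Y\hat Y$, let
\[
\eta_1=\eta_0-\frac{\varepsilon}{2\pi\sqrt{-1}}\,\partial\log|x|^2 .
\]
This is a $(1,0)$-form with $d\eta_1=\Theta-\varepsilon\phi=\Omega$ of type $(2,0)$, so it is holomorphic. It is invariant under $\C^\times$. On the generator $\sum x_i\partial_{x_i}$ of that action it takes the constant value $-\varepsilon/2\pi\sqrt{-1}\neq0$.

Enlarge the model by a factor $\C^{n-14}$ as in remark~\ref{rem:stabilize}, so that $\dim X=n$ and $\dim\fr z=m$. Choose a linear isomorphism $\iota\colon\C^m\to\fr z$ taking $-\varepsilon/2\pi\sqrt{-1}$ to the nonzero vector $\rho'(1)$. Then $\eta=\iota\circ\eta_1$ satisfies (b) and (c), and lemma~\ref{lem:fermat} gives (a). By proposition~\ref{prop:trade}, $M$ carries a holomorphic Cartan geometry with algebraic model.

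\emph{No flat geometry.} The fibers of $M\to Y$ are compact and connected, so every holomorphic vector field on $M$ projects to $Y$. The projection vanishes, because $Y$ has ample canonical bundle. So the holomorphic vector fields of $M$ span no tangent space, and $M$ is not homogeneous. Since $M=\tilde M$, lemma~\ref{lem:admissible} rules out every flat geometry.

\emph{Curves and functions.} The form $\Theta$ is exact on $M$. Its integral along a holomorphic map $\PP^1\to M$ is $\varepsilon$ times the integral of $\phi$. So the map lands in a fiber, and is constant. Finally, $H^2(Y,\mathbb R)\to H^2(M,\mathbb R)$ is onto, as the map on $H_2$ is injective. So the polar divisor of a meromorphic function on $M$ has zero class on the general fiber, and therefore misses it. Hence every meromorphic function is constant on the general fiber and comes from $Y$.
\end{proof}

\section{Projective bundles over curves}

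\subsection{Vector bundles modelled on the projective line}
Write $C=\Gamma\backslash U$, with $U\subset\PP^1$ the upper half plane, and lift the Fuchsian group $\Gamma$ to $\SL(2,\mathbb R)$. The line bundle $\OO(a)\to\PP^1$ descends to a line bundle $\OO_C(a)$ on $C$. Its degree is $a(1-g_C)$, since $\OO_C(2)=TC$.

For a vector bundle $F=\bigoplus\OO(a_i)$ on $\PP^1$, let $G(F)=\Aut(F)\rtimes\SL(2,\C)$. This is a connected linear algebraic group acting on $F$. A \emph{twisting} of $F$ is a morphism $\rho\colon\Gamma\to G(F)$ which lifts the inclusion $\Gamma\subset\SL(2,\C)$. It gives a vector bundle $F_\rho=\Gamma\backslash F|_U$ on $C$. The next lemma is an application of Eichler cohomology, in the manner of Gunning \cite{Gunning}.

\begin{lemma}\label{lem:twist}
Let $0=R_0\subset R_1\subset\dots\subset R_k=R$ be vector bundles on $C$. Suppose that $R_i/R_{i-1}$ is a line bundle of degree $a_i(1-g_C)$, for integers $a_1>\dots>a_k$. Then there are a twisting $\rho$ of $F=\bigoplus\OO(a_i)$ and an isomorphism $R\cong F_\rho$ under which $R_i$ corresponds to $\OO(a_1)\oplus\dots\oplus\OO(a_i)$.
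\end{lemma}
\begin{proof}
For $k=1$, recall that every line bundle of degree zero comes from a character of $\Gamma$. By induction, $R_{k-1}$ and $R/R_{k-1}$ come from twistings of $F'=\bigoplus_{i<k}\OO(a_i)$ and $\OO(a_k)$. These twist $J=\Hom(\OO(a_k),F')$ into a bundle on $C$, with sheaf of sections $\mathcal J$. The extension $R$ is classified by an element of $H^1(C,\mathcal J)$.

The $\Gamma$-module $H^0(\PP^1,J)$ defines a local system $\mathbb J\subset\mathcal J$. A 1-cocycle of $\Gamma$ in this module combines our two twistings into a block triangular twisting of $F$. The extension class of the resulting bundle is the image of the cocycle under
\[
H^1(\Gamma,H^0(\PP^1,J))=H^1(C,\mathbb J)\to H^1(C,\mathcal J).
\]
We need this map to be onto, so it suffices to show that $H^1(C,\mathcal J/\mathbb J)=0$.

The flag of $F'$ filters $\mathcal J$ and $\mathbb J$. Each graded piece of $\mathcal J/\mathbb J$ is the sheaf of sections of a line bundle $\OO_C(a)\otimes\chi$ modulo the polynomials of degree at most $a$. Here $\chi$ is a flat line bundle and $a=a_i-a_k>0$. By Bol's identity, $(d/dz)^{a+1}\colon\OO(a)\to\OO(-a-2)$ is $\SL(2,\C)$-equivariant. It identifies the graded piece with $\OO_C(-a-2)\otimes\chi$. This line bundle has degree $(a+2)(g_C-1)>2g_C-2$, so its first cohomology vanishes.
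\end{proof}

We apply this lemma to a trivial bundle with a very unbalanced flag. We need two standard facts about a globally generated bundle of rank $r$ on a curve; compare Atiyah \cite{AtiyahElliptic}. It is generated by $r+1$ sections, and if $r\ge2$ it has a nowhere vanishing section. Write $\PP(V)$ for the bundle of lines in $V$.

\begin{lemma}\label{lem:tau}
Let $V\to C$ have degree zero and rank $r\ge2$. There are
\begin{itemize}
\item a bundle $F=F_+\oplus F_-$ on $\PP^1$, with $F_+$ a positive line bundle and $F_-$ a sum of $r$ negative line bundles,
\item a twisting $\rho$ of $F$,
\item isomorphisms $\tau_z\colon\C^{r+1}\to F_z$, holomorphic in $z\in U$, with $\tau_{\gamma z}=\rho(\gamma)\tau_z$ for $\gamma\in\Gamma$,
\end{itemize}
such that the bundle $Q\to C$ with fibers $\C^{r+1}/\tau_z^{-1}F_{+,z}$ has $\PP(Q)\cong\PP(V)$.
\end{lemma}
\begin{proof}
Pick $b>0$ so that $V\otimes\OO_C(-a)$ is globally generated for all $a\ge b$. Then every quotient bundle of $V$ of rank at least two contains $\OO_C(a)$ as a subbundle, for all $a\ge b$. Pick integers $b_1>\dots>b_{r-1}\ge b$ and let $b_r=-(b_1+\dots+b_{r-1})$. Taking subbundles of successive quotients, we get a full flag in $V$ whose graded pieces have degrees $b_i(1-g_C)$.

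Pick $c>b_1$ and let $Q=V\otimes\OO_C(-c)$. Choose a surjection $\OO_C^{r+1}\to Q$. Its kernel is a line bundle of degree $rc(1-g_C)$. Together with the flag of $Q$, it gives a full flag in $\OO_C^{r+1}$, with integers
\[
rc>0>b_1-c>\dots>b_r-c,
\]
omitting the zero. Apply lemma~\ref{lem:twist} to this flag, and let $F_+=\OO(rc)$ and $F_-=\bigoplus\OO(b_i-c)$. The isomorphism $\OO_C^{r+1}\cong F_\rho$ lifts to the family $\tau_z$.
\end{proof}

\subsection{The model}
We prove the first part of theorem~\ref{thm:two}.

\begin{proof}
Take $F$, $\rho$ and $\tau$ from lemma~\ref{lem:tau}. On $\PP^1$, let
\[
K=F_+\oplus\OO^{r+1}\oplus F_-,\qquad G=G(K).
\]
By the signs of the degrees, $G$ preserves the subbundles $F_+\subset F_+\oplus\OO^{r+1}$, and so acts on their quotient $\OO^{r+1}$.

Consider the subspaces $\Delta\subset K_z$ of dimension $r+1$ which do not contain $F_{+,z}$ and which project onto $F_{-,z}$. They form an open subset of a Grassmannian of dimension $(r+1)^2$. Each meets $F_{+,z}\oplus\C^{r+1}$ in a line, which projects to a line $\lambda(\Delta)\subset\C^{r+1}$. Let $X$ be the variety of triples $(z,\Delta,\Pi)$, where $z\in\PP^1$, $\Delta$ is such a subspace, and $\Pi\subset\C^{r+1}$ is a 2-plane containing $\lambda(\Delta)$. It is smooth of dimension $r+(r+1)^2$, and $G$ acts on it.

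This action is transitive. The subgroup $\SL(2,\C)$ moves $z$ anywhere. The bundles $\Hom(\OO^{r+1},F_+)$ and $\Hom(F_-,F_+\oplus\OO^{r+1})$ are globally generated, and their sections act on $K$ by shears. A shear of the first kind moves the line $\Delta\cap(F_{+,z}\oplus\C^{r+1})$ to $\lambda(\Delta)$. A shear of the second kind then moves $\Delta$ to $\lambda(\Delta)\oplus F_{-,z}$. Finally, the subgroup $Z=\GL(r+1,\C)$, acting on the summand $\OO^{r+1}$, is transitive on the flags $\lambda\subset\Pi$.

Let $Y=\PP(V)=\PP(Q)$ and $D=\Gamma$. The universal cover of $Y$ is
\[
\hat Y=\{(z,\Pi) : z\in U,\ \Pi\supset\tau_z^{-1}F_{+,z}\}.
\]
The graph of $\tau_z$ is a subspace $\Delta\subset K_z$ of the required kind, with $\lambda(\Delta)=\tau_z^{-1}F_{+,z}$. So we can define
\[
\sigma(z,\Pi)=(z,\ \operatorname{graph}\tau_z,\ \Pi).
\]
Extend $\rho$ to a morphism $\Gamma\to G$, acting trivially on $\C^{r+1}$. Then $\rho(\Gamma)$ commutes with $Z$, and $\sigma$ is equivariant. For each $z$, the group $Z$ acts simply transitively on the graphs of isomorphisms $\C^{r+1}\to F_z$, and these form an open subset of the Grassmannian. So $Z\times\hat Y\to X$ is an open embedding, which gives (a).

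Enlarge the model as in remark~\ref{rem:stabilize} until $\dim\fr z=\dim\TT$. Let $M=Y\times\TT$, and let $\eta$ be a translation invariant holomorphic coframing of $\TT$ with values in $\fr z$. Then (b) holds, and (c) is vacuous because $\Gamma$ is discrete. Apply proposition~\ref{prop:trade}.
\end{proof}

\section{Obstructions to flatness}

\subsection{Atiyah classes}
We recall Lie's classification \cite[chapter 2]{Olver}. Take a finite dimensional Lie algebra of holomorphic vector fields on a connected Riemann surface, and suppose that it is not solvable. It has no common zero, since the filtration by order of vanishing would make it solvable. In a suitable coordinate $z$ centered at any given point, it is spanned by $\partial_z$, $z\partial_z$ and $z^2\partial_z$.

\begin{lemma}\label{lem:weight}
Let $\fr s\cong\fr{sl}(2,\C)$ be a $\Gamma$-invariant Lie algebra of holomorphic vector fields on $U$. Suppose that it acts, linearly on the fibers and compatibly with $\Gamma$, on the pullback of a line bundle $\mathcal L\to C$. Suppose that in one of the coordinates above, $2z\partial_z$ acts on the fiber over $z=0$ with weight $w$. Then $\deg\mathcal L=w(1-g_C)$.
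\end{lemma}
\begin{proof}
Take any local coordinate $z$ and linear fiber coordinate $y$. The field $f\partial_z\in\fr s$ acts as $f\partial_z+\varphi\,y\partial_y$. At each point, $\varphi$ is a linear function on $\fr s$, and is a character of the isotropy algebra of that point. The flows of $\fr s$ carry these characters to one another, so each is $\frac w2f'$. Therefore $\varphi=\frac w2f'+\alpha f$, for a holomorphic function $\alpha$ which does not depend on $f$. If we change to $\tilde z$ and $\tilde y=\psi y$, we find
\[
\tilde\alpha\,d\tilde z-\alpha\,dz=d\log\psi-\frac w2\,d\log\frac{d\tilde z}{dz}.
\]
So the Atiyah class of $\mathcal L$ in $H^1(C,\Omega^1)$ is $w/2$ times that of $TC$. The Atiyah class of a line bundle on $C$ is a fixed nonzero multiple of its degree \cite{Atiyah}.
\end{proof}

\subsection{Admissible Lie algebras}
Let $S=\PP(L\oplus L^{-1})$, with $\ell=|2\deg L|>0$. Exactly one section of $S\to C$ has negative normal bundle, and its degree is $-\ell$. The vector fields on the fibers of $S\to C$ form the bundle $\mathcal V=L^2\oplus\OO\oplus L^{-2}$. It has no holomorphic connection, because each summand would inherit one and so have degree zero.

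Let $\TT=\fr t/\Lambda$ be any compact complex torus and let $M=S\times\TT$. Then $\tilde M=\tilde S\times\fr t$ is a bundle of projective lines over $U\times\fr t$, and $\pi_1(M)=\Gamma\times\Lambda$. We view $\fr t$ also as the algebra of constant vector fields in the second factor. Every holomorphic vector field on $\tilde M$ projects to $U\times\fr t$; call it \emph{vertical} if its projection is zero. In this subsection $\fr g$ denotes any admissible Lie algebra on $\tilde M$.

\begin{lemma}\label{lem:vertical}
For each $b\in U\times\fr t$, the subalgebra $\fr g^b$ of fields tangent to the line over $b$ restricts onto the algebra $\fr{sl}(2,\C)$ of all holomorphic vector fields on that line. No nonzero element of $\fr g$ is vertical.
\end{lemma}
\begin{proof}
A field tangent to the line at one point is tangent to it everywhere. Since $\fr g$ spans every tangent space, the image of $\fr g^b$ has no common zero on the line. Every proper subalgebra of $\fr{sl}(2,\C)$ has a common zero. This proves the first claim.

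Let $\fr k\subset\fr g$ be the ideal of vertical fields. Its radical is an ideal of $\fr g$, so it restricts on each line to a solvable ideal of $\fr{sl}(2,\C)$. Hence the radical is zero and $\fr k$ is semisimple. Each simple factor of $\fr k$ is an ideal of $\fr g$. Its set of common zeroes is therefore invariant under the local flows of $\fr g$, so is open and closed, and so is empty. Hence each simple factor restricts isomorphically onto $\fr{sl}(2,\C)$ on every line. Distinct factors commute, so there is at most one. If there is one, it gives a $\Gamma$-invariant flat connection on the pullback of $\mathcal V$ to $U\times0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:translate}
The sum $\fr g+\fr t$ is an admissible Lie algebra.
\end{lemma}
\begin{proof}
Take a finite dimensional $\Lambda$-invariant space of entire functions on $\fr t$. A basis, written as a column $f$, satisfies $f(v+\lambda)=P(\lambda)f(v)$ for some representation $P$ of $\Lambda$. The entire solutions of this equation are the sections of a vector bundle on $\TT$. So they form a finite dimensional space, which is invariant under all translations. Hence our functions are exponential polynomials $\sum p_\alpha(v)e^{\alpha(v)}$, with $\alpha\in\fr t^*$. Distinct $\alpha$ give distinct characters $e^\alpha$ of $\Lambda$, and $\Lambda$ is Zariski dense in $\fr t$. So if one of our functions vanishes on $\Lambda$, it vanishes everywhere.

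For $\xi\in\fr g$ and $v\in\fr t$, let $\xi_v$ be the translate of $\xi$ by $v$. Let $\nu$ be a finite sum of evaluations of vector fields on covectors. The functions $v\mapsto\nu(\xi_v)$, for $\xi\in\fr g$, form a space as above. If $\nu$ annihilates $\fr g$, they vanish on $\Lambda$, and so everywhere. Such functionals $\nu$ cut out the finite dimensional space $\fr g$, so $\xi_v\in\fr g$. Hence $[\fr t,\fr g]\subset\fr g$. Finally, $\pi_1(M)$ fixes every element of $\fr t$.
\end{proof}

\begin{lemma}\label{lem:normalizer}
Suppose that $\fr t\subset\fr g$. The algebra $\fr n$ of all holomorphic vector fields on $\tilde M$ which normalize $\fr g$ is admissible. The centralizer $\fr c$ of $\fr t$ in $\fr n$ is not solvable.
\end{lemma}
\begin{proof}
A germ $\xi$ of a normalizing field is determined by its value and by the derivation $\delta=\ad\xi$ of $\fr g$, because the equations $[\xi,\zeta]=\delta\zeta$, for $\zeta\in\fr g$, express all first derivatives of $\xi$ in terms of $\xi$. So the normalizing germs at a point form a finite dimensional space. The flows of $\fr g$ show that its dimension does not depend on the point. Hence these germs form a local system, and each extends to the simply connected manifold $\tilde M$. In particular $\fr n$ has finite dimension, and is admissible.

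Let $\fr g_p\subset\fr g$ consist of the fields vanishing at a point $p$, and let $A\subset\Aut\fr g$ be the algebraic group preserving $\fr g_p$. Near $p$, the manifold $\tilde M$ is the local homogeneous space of the pair $(\fr g,\fr g_p)$. So each derivation in the Lie algebra of $A$ is induced by a germ of a vector field, and hence by an element of $\fr n$.

The subalgebras $\fr g_p$, for various $p$, are conjugate under the group $\Int\fr g$ of inner automorphisms. So $\Gamma$ acts on $\fr g$ through $(\Int\fr g)A$. A subgroup of finite index acts through the connected Lie group $(\Int\fr g)A^0$, whose Lie algebra lies in $\ad\fr n$. Let $\fr m$ be the Lie algebra of the Zariski closure of the image of $\Gamma$ in $\Aut\fr g$. By Chevalley's theorem \cite[7.9]{Borel}, a linear Lie algebra has the same derived algebra as its algebraic hull. Hence $[\fr m,\fr m]\subset\ad\fr n$. Since $\Gamma$ fixes each element of $\fr t$, the algebra $\fr m$ annihilates $\fr t$. So in fact $[\fr m,\fr m]\subset\ad\fr c$.

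Suppose that $\fr c$ is solvable. Then $\fr m$ is solvable, and a finite index subgroup of $\Gamma$ acts on $\fr g$ by triangular matrices. On the corresponding covering $C'\to C$, the flat bundle with fiber $\fr g$ is filtered by line bundles of degree zero. So it has no nonzero map to $TC'$. But we map it onto $TC'$ by projecting fields to $U\times\fr t$, evaluating along $U\times0$, and taking the component tangent to $U$.
\end{proof}

\subsection{Application to ruled surfaces}
We prove the second part of theorem~\ref{thm:two}.

\begin{proof}
Every finite unramified covering of $M=S\times\TT$ is covered by a product of the same kind, in which $\ell$ and $g_C-1$ are multiplied by the same integer. So it is enough to suppose that $M$ itself carries a flat geometry, and to prove that $g_C-1$ divides $\ell$. By lemmas~\ref{lem:admissible} and~\ref{lem:translate} there is an admissible algebra containing $\fr t$. Take $\fr c\subset\fr n$ from lemma~\ref{lem:normalizer}.

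\emph{The algebra $\fr c$.} By lemma~\ref{lem:vertical} applied to $\fr n$, each field in $\fr c$ is determined by its projection to $U\times\fr t$. The projection commutes with $\fr t$, so it has the form
\[
f(z)\partial_z+u(z),\qquad u\colon U\to\fr t .
\]
The fields with $f=0$ form an abelian ideal $\fr a$. So the fields $f\partial_z$ form an algebra which is not solvable, and which is therefore $\fr{sl}(2,\C)$. It acts on $\fr a$ by differentiating the functions $u$. Each irreducible summand of $\fr a$ contains a nonzero function killed by $\partial_z$, that is, a constant. So $\fr a=\fr t$, which is central. Hence $\fr s=[\fr c,\fr c]$ is isomorphic to $\fr{sl}(2,\C)$. It is $\Gamma$-invariant, and it projects to an algebra of vector fields on $\tilde S$, since it commutes with $\fr t$.

\emph{An integer weight.} Fix a point $z_0\in U$ and one of Lie's coordinates $z$ centered there. Let $h,e\in\fr s$ project to $2z\partial_z$ and $z^2\partial_z$, so that $[h,e]=2e$. For each $\nu\in\fr t^*$, the fields $f\partial_z+\nu(u)\,y\partial_y$ define an action of $\fr s$ on the pullback of the trivial line bundle. By lemma~\ref{lem:weight} its weight is zero. So the function $u$ belonging to $h$ vanishes at $z_0$, and $h\in\fr n^b$ for $b=(z_0,0)$.

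Now $\fr n$ is a finite dimensional $\fr s$-module, so $\ad h$ is diagonalizable on it, with integer eigenvalues. The same then holds on the subalgebra $\fr n^b$, and on its quotient $\fr{sl}(2,\C)$ from lemma~\ref{lem:vertical}. So on the fiber of $\tilde S$ over $z_0$, in a suitable affine coordinate $y$,
\[
h=w\,y\partial_y\quad\text{for an integer }w\ge0 .
\]

\emph{The negative section.} Suppose that $w=0$. Then $h$ and $e=\frac12[h,e]$ vanish on that fiber. By the flows of $\fr s$, the isotropy algebra of every point of $U$ vanishes on the fiber above it. So $\fr s$ spans a $\Gamma$-invariant line field on $\tilde S$, transverse to the fibers. This gives a holomorphic connection on $S\to C$, and so on $\mathcal V$, which is impossible.

So $w>0$. Since $[h,e]=2e$, the field $e$ restricts on the fiber to a multiple of $y^2\partial_y$. Therefore $y=0$ is a common zero of the isotropy algebra. It is the only common zero at which $h$ has positive weight along the fiber. This description does not depend on the coordinate $z$: the field $h$ is determined modulo $e$, and $e$ has weight zero at any common zero. As $z_0$ varies, these points form a section of $\tilde S\to U$ which is invariant under $\Gamma$. It is also invariant under the flows of $\fr s$, and hence holomorphic. It descends to a section of $S\to C$. By lemma~\ref{lem:weight}, the normal bundle of this section has degree $w(1-g_C)<0$. So it is the negative section, and $\ell=w(g_C-1)$.
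\end{proof}

Our models are neither flag varieties nor affine spaces. The examples therefore do not bear on the special cases of the conjecture of Dumitrescu and McKay which concern affine, projective or conformal connections. The varieties of theorem~\ref{thm:two} are uniruled, and we do not decide whether a compact K\"ahler manifold without rational curves can carry holomorphic Cartan geometries, all of them curved. We have no reason to think that the dimensions $14$ and $11$ are the smallest possible.

\end{document}
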